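# Monodromy and the Stability of Compact Leaves

Claude

*Autonomous unpublished manuscript*

## Introduction

A compact leaf can be stable in two senses: the leaves around it may be compact, or it may survive when the foliation is deformed. The stability theorems of Reeb [22] and Thurston [25], which Mrčun [19] extended to Hilsum-Skandalis maps, concern the first sense. They rest on the finiteness of the holonomy group or on the vanishing of a first cohomology group. The same vanishing gives stability in the second sense, by a theorem of Langevin and Rosenberg [14]. When the first cohomology of the leaf is not zero, the persistence of compact leaves becomes a global problem.

The basic case is a fibration $M\to B$ of closed manifolds, whose fibres are the leaves. If the fibre is a circle, or has first Betti number one, compact leaves are forced by a non-zero Euler number [11, 15, 23]. For tori of higher dimension one has to find common fixed points of commuting diffeomorphisms. Over a surface with non-zero Euler characteristic this was done by Bonatti [2], following Lima's theorem on commuting vector fields [17]. Bonatti also treated commuting analytic vector fields in dimension at most four [3], and the general deformation theory is due to Bonatti and Haefliger [4]. The fixed point theorems just mentioned all start from a non-zero Poincaré-Hopf index.

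Over the circle, Plante [21] found a different cause of stability: the monodromy may have no positive real eigenvalue. His argument belongs to codimension one. In the problem list [20], Bonatti asks which hypotheses on the monodromy make compact leaves persist.

The goal of this paper is to show that the monodromy alone can force compact leaves to persist, in every codimension $n\geq3$. We call a fibration *analytically stable* if, in every real analytic deformation of it, all foliations with small parameter have a compact leaf near a fibre. We prove the following. For every $n\geq3$ there is a torus fibration with finite monodromy over a closed $n$-manifold $B$ such that

1. $B$ is parallelizable,
2. the fibration is analytically stable, and
3. its pull-back to a finite cover of $B$ has an analytic deformation with no compact leaves at all for non-zero values of the parameter.

Moreover, every closed hyperbolic $3$-manifold has a finite cover which is the base of an analytically stable torus fibration. By (3), this stability is not detected by any index that is multiplicative under finite coverings.

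In Chapter 2 we prove a general criterion. Call a subgroup of the monodromy group *small* if it preserves a non-zero subspace of dimension at most $n$ in the first real homology of the fibre. We show that if the compact leaves can be removed, then the monodromy cover of $B$ maps equivariantly to a complex of dimension $n-1$ with small isotropy groups. The complex is built from limits of the isotropy algebras of the infinitesimal holonomy.

In Chapter 3 we construct monodromy groups for which no such map exists. They are finite quotients of pro-$p$ subgroups of $p$-adic division algebras of prime degree, and the obstruction is a class in $H^n(B;\mathbb F_p)$. The two steps are modelled on the vanishing of simplicial volume for manifolds with local torus actions [6, 12], with small subgroups in place of amenable ones.

The results have two limitations. The tori in the examples have very large dimension. Analyticity is also used in an essential way, and we do not decide whether these fibrations keep a compact leaf under all $C^1$-small or $C^\infty$-small perturbations.

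## Chapter 1. Background

We fix the notation for torus fibrations, and state the facts we need about o-minimal fields and pro-$p$ groups.

### 1.1 Deformations of Torus Fibrations

Let $B$ be a closed connected real analytic manifold of dimension $n$. Let $\Gamma$ be a finite group, $P\to B$ a principal $\Gamma$-bundle, and $\Gamma\to GL_k(\mathbb Z)$ a homomorphism. Put $V=\mathbb R^k$ and $T^k=V/\mathbb Z^k$. The *associated torus fibration* is
$$M=(P\times T^k)/\Gamma\longrightarrow B .$$
We fix a $\Gamma$-invariant inner product on $V$, and an equivariant analytic embedding of $P$ in an orthogonal representation of $\Gamma$.

**Definition 1.1.** An *analytic deformation* of the fibration is a family $(\mathcal F_t)$ of $k$-dimensional foliations of $M$, defined for $t$ near $0$, such that $\mathcal F_0$ is the foliation by fibres and the tangent plane of $\mathcal F_t$ at $m$ is a real analytic function of $(m,t)$. The fibration is *analytically stable* if, for every analytic deformation and all sufficiently small $t$, the foliation $\mathcal F_t$ has a compact leaf which is a graph over a fibre.

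Lift $\mathcal F_t$ to $P\times T^k$. For small $t$ the lift is transversal to the compact manifolds $P\times\{\theta\}$. It therefore has a holonomy homomorphism
$$\rho_t:\mathbb Z^k\longrightarrow \mathrm{Diff}^\omega(P),$$
acting on $P\times\{0\}$. The point $\rho_t(a)(x)$ is analytic in $(x,t)$, the homomorphism $\rho_0$ is trivial, and
$$\gamma\,\rho_t(a)\,\gamma^{-1}=\rho_t(\gamma a)\qquad \gamma\in\Gamma,\ a\in\mathbb Z^k. \tag{1}$$
The leaf through a fixed point of $\rho_t(\mathbb Z^k)$ is a graph over $T^k$. For small $t$ it projects diffeomorphically to a compact leaf of $\mathcal F_t$ near a fibre. Thus to prove stability it suffices to find such fixed points.

### 1.2 O-minimal Fields

Let $K$ be a real closed field with an o-minimal structure [9]. We call a definable subset of $K^m$ *compact* if it is closed and bounded. We shall use the following facts.

**(O1)** Dimension does not increase under definable maps. If $A$ is definable and non-empty, then $\dim(\bar A\setminus A)<\dim A$. If a definable surjection $A\to Y$ has only infinite fibres, then $\dim Y<\dim A$ [9].

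**(O2)** A continuous definable function on a non-empty compact set attains its extrema and is uniformly continuous. A compact set has a definable triangulation compatible with finitely many given definable subsets. Its quotient by a finite group of definable homeomorphisms is again a compact definable set [9].

**(O3)** If $Y$ and $Z$ are finite simplicial complexes, the definable homotopy classes of definable maps $|Y|(K)\to|Z|(K)$ correspond naturally and bijectively to the homotopy classes of continuous maps $|Y|\to|Z|$ [1].

The first example is $\mathbb R_{an}$, the real field with the restricted analytic functions. The second is the field $\mathbb K$ of formal series $\sum a_jt^{q_j}$, with real coefficients and with rational exponents tending to infinity. It is ordered so that $t$ is a positive infinitesimal.

Consider a series
$$f=\sum_{j\geq0}f_j(\xi)\,t^j , \tag{2}$$
where the $f_j$ are real power series in $m$ variables, all convergent on one polydisc of radius greater than $1$. No bound on their size is assumed. Expanding each $f_j$ at the standard part of $\xi$ defines a function $f:[-1,1]^m\to\mathbb K$. Its derivatives are computed termwise.

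**Theorem 1.2** ([7, 10]). *The field $\mathbb K$ with all the functions (2) is o-minimal. With only the restricted analytic functions, it is an elementary extension of $\mathbb R_{an}$.*

### 1.3 Uniform Pro-$p$ Groups

Let $p$ be an odd prime, and let $L$ be a Lie algebra over $\mathbb Z_p$ which is free of finite rank $N$ and satisfies $[L,L]\subset pL$. The Campbell-Hausdorff formula makes $L$ into a torsion-free pro-$p$ group $G=\exp L$, called *uniform* [8].

The subgroups $G_i=\exp(p^iL)$ are normal and form a basis of neighbourhoods of $1$. The group $G_{i+1}$ is the Frattini subgroup of $G_i$. The map
$$\ell:G\longrightarrow A=L/pL,\qquad \ell(g)=\log g \bmod pL,$$
is a surjective homomorphism with kernel $G_1$.

**Theorem 1.3** (Lazard [16]; see also [24]). *The continuous cohomology $H^*(G;\mathbb F_p)$ is the exterior algebra on $H^1(G;\mathbb F_p)=A^*$. The continuous homology groups $H_j(G;\mathbb Z_p)$ are finitely generated $\mathbb Z_p$-modules.*

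## Chapter 2. Stability

In this Chapter we prove the criterion for stability. We first find common zeros of commuting vector fields over an o-minimal field. We then apply the result over $\mathbb K$ to the logarithm of the holonomy of a deformation.

### 2.1 Essential Monodromy

**Definition 2.1.** A subgroup of $\Gamma$ is *small* if it preserves a non-zero subspace of $V$ of dimension at most $n$. The pair $(P,V)$ is *essential* if there is no continuous $\Gamma$-map from $P$ to a finite $\Gamma$-simplicial complex of dimension less than $n$ whose isotropy groups are all small.

*Remark.* Subgroups and conjugates of small groups are small. If $(P,V)$ is essential, then $\Gamma$ is not small. We may therefore assume $k>n$ in this Chapter.

Let $K$ be $\mathbb R_{an}$ or $\mathbb K$. In Sections 2.1–2.3 all sets are taken over $K$ unless stated otherwise.

**Definition 2.2.** A *definable infinitesimal action* is a continuous definable family of linear maps $X(x):V\to T_xP$, $x\in P$, together with a definable family of $C^1$-diffeomorphisms $\varphi_v$ of $P$, $v\in[-1,1]^k$, such that

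1. $X(\gamma x)\circ\gamma=d\gamma\circ X(x)$ for $\gamma\in\Gamma$,
2. $X(\varphi_v(x))=d\varphi_v\circ X(x)$, and
3. $\varphi_0=\mathrm{id}$, and the derivative of $v\mapsto\varphi_v(x)$ at $0$ is $X(x)$.

### 2.2 Limit Flags

In this Section we fix a definable infinitesimal action with $X(x)\neq0$ for every $x$.

Let $\lambda_1(x)\geq\dots\geq\lambda_k(x)$ be the eigenvalues of the endomorphism $Q(x)=X(x)^*X(x)$ of $V$. They are continuous, definable and $\Gamma$-invariant. We have $\lambda_1>0$ and $\lambda_{n+1}=0$. Put
$$U(x)=\operatorname{im}Q(x)=(\ker X(x))^\perp .$$
Condition (2) of Definition 2.2 gives
$$U(\varphi_v(x))=U(x). \tag{3}$$
Where $\lambda_r>\lambda_{r+1}$, let $U_r(x)$ be the sum of the eigenspaces for $\lambda_1,\dots,\lambda_r$. It depends continuously on $x$. We identify a subspace of $V$ with the orthogonal projection onto it, and we measure distances in products by the maximum over the factors.

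For a non-empty set $R=\{r_1<\dots<r_j\}\subset\{1,\dots,n\}$, let $\mathrm{Fl}_R$ be the compact set of flags in $V$ of dimensions $r_1,\dots,r_j$. We define $A_R\subset P\times\mathrm{Fl}_R$ by induction on $j$. Start with $A_\emptyset=P$. Put $R'=R\setminus\{r_1\}$ and
$$A_R=\{\,(x,U(x),\mathbf U)\mid \dim U(x)=r_1,\ (x,\mathbf U)\in\bar A_{R'}\,\}.$$
The entries do form a flag. Indeed, if $R'\neq\emptyset$, the inclusion of $\operatorname{im}Q(x)$ in the first member of $\mathbf U$ is a closed condition which holds on $A_{R'}$.

Let $Y_R$ be the projection of $A_R$ to $\mathrm{Fl}_R$. All these sets are definable and $\Gamma$-invariant.

**Lemma 2.3.** *If $R$ has $j\geq1$ elements, then $\dim Y_R\leq n-j$.*

*Proof.* For $j=1$ the set $A_R$ is a graph over a subset of $P$. For $j>1$ it is a graph over a subset of $\bar A_{R'}\setminus A_{R'}$, because $\dim U(x)=r_2$ on $A_{R'}$. By (O1) and induction,
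$$\dim A_R\leq n-j+1 .$$

By (3) and induction, $A_R$ is invariant under the homeomorphisms $\varphi_v\times\mathrm{id}$. Thus a fibre of $A_R\to Y_R$ that contains $x$ contains all the points $\varphi_v(x)$. There are infinitely many of these, since $X(x)\neq0$. The lemma follows from (O1). ∎

Let $\mathcal S$ be the compact set of positive semidefinite symmetric endomorphisms of $V$ with largest eigenvalue $1$ and rank at most $n$. Let $\mathcal Y\subset\mathcal S$ be the closure of the set of all convex combinations
$$\sum_{r\in R}w_rU_r\,,\qquad R\neq\emptyset,\quad (U_r)_{r\in R}\in Y_R .$$
The weights range over a simplex of dimension $j-1$. Hence Lemma 2.3 gives
$$\dim\mathcal Y\leq n-1. \tag{4}$$

**Lemma 2.4.** *For every $\varepsilon>0$ in $K$ there is a continuous definable $\Gamma$-map $\Phi:P\to\mathcal S$ whose values all lie within $2\varepsilon$ of $\mathcal Y$.*

*Proof.* (a) Choose $s_0>0$ with $\lambda_1>s_0$ on $P$, and put $\delta_0=\varepsilon$. We choose positive elements $\delta_1,s_1,\dots,\delta_n,s_n$ in this order.

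Given $s_{r-1}$, consider the compact set $E_r=\{\lambda_r-\lambda_{r+1}\geq s_{r-1}/4\}$. By uniform continuity there is $\delta_r\leq\delta_{r-1}/2$ such that, whenever $|x-y|\leq2\delta_r$,
$$|\lambda_i(x)-\lambda_i(y)|\leq s_{r-1}/8\quad\text{for all } i, \tag{5}$$
$$\|U_r(x)-U_r(y)\|\leq\varepsilon\quad\text{if } x,y\in E_r . \tag{6}$$

Next choose $s_r\leq s_{r-1}/4$ with the following property, for every $R'\subset\{r+1,\dots,n\}$:

$(\ast)$ each point $(y,\mathbf U)\in\bar A_{R'}$ with $\lambda_{r+1}(y)\leq3s_r$ is within $\delta_r$ of a point $(z,\mathbf U')\in\bar A_{R'}$ with $\lambda_{r+1}(z)=0$.

This is possible by (O2). Indeed, $\lambda_{r+1}$ is bounded away from zero on the compact set of points of $\bar A_{R'}$ at distance at least $\delta_r$ from all its zeros in $\bar A_{R'}$.

(b) Define open $\Gamma$-invariant sets
$$O_r=\{\,\lambda_r>s_{r-1},\ \lambda_{r+1}<2s_r\,\}\qquad 1\leq r\leq n .$$
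They cover $P$: a point $x$ lies in $O_r$ for the smallest $r$ with $\lambda_{r+1}(x)<2s_r$. On $O_r$ we have $\lambda_r-\lambda_{r+1}>s_{r-1}/2$.

Let $(w_r)$ be the partition of unity obtained by normalizing the functions $(\lambda_r-s_{r-1})_+(2s_r-\lambda_{r+1})_+$. Put
$$\Phi(x)=\sum_r w_r(x)\,U_r(x).$$
This is a continuous definable $\Gamma$-map to $\mathcal S$.

(c) Fix $x$, and let $R=\{r_1<\dots<r_j\}$ be the set of $r$ with $x\in O_r$. It suffices to show that the flag $(U_r(x))_{r\in R}$ is within $2\varepsilon$ of $Y_R$.

Put $R_i=\{r_i,\dots,r_j\}$. By descending induction we construct points
$$(x_i,\mathbf U^i)\in A_{R_i}\qquad\text{with}\qquad |x_i-x|\leq2\delta_{r_i}.$$
We start from $x_{j+1}=x$ and the empty flag. Suppose that $(x_{i+1},\mathbf U^{i+1})$ is given, and write $r=r_i$.

We have $\lambda_{r+1}(x_{i+1})\leq3s_r$. For $i=j$ this holds because $x\in O_r$. For $i<j$ it follows from (5) for the index $r_{i+1}$, since $s_{r_{i+1}-1}\leq s_r$. So $(\ast)$ gives a point $(z,\mathbf U')\in\bar A_{R_{i+1}}$ within $\delta_r$ of $(x_{i+1},\mathbf U^{i+1})$, with $\lambda_{r+1}(z)=0$.

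Since $|x_{i+1}-x|\leq\delta_r$, we have $|z-x|\leq2\delta_r$. By (5), $z\in E_r$. Hence $\dim U(z)=r$ and $U(z)=U_r(z)$. By (6), this subspace is within $\varepsilon$ of $U_r(x)$. We take
$$(x_i,\mathbf U^i)=(z,U(z),\mathbf U').$$

Each member of the flag is thus within $\varepsilon$ of the corresponding $U_r(x)$ when it is introduced. Afterwards it moves by at most $\delta_1+\dots+\delta_n\leq\varepsilon$. Therefore $\mathbf U^1\in Y_R$ is the required flag. ∎

### 2.3 Common Zeros

**Theorem 2.5.** *If $(P,V)$ is essential, then for every definable infinitesimal action there is a point $x\in P(K)$ with $X(x)=0$.*

*Proof.* Assume that there is no such point, and let $\mathcal Y$ be as in Section 2.2.

(a) The isotropy group $H$ of a real point of $\mathcal S$ preserves the image of that endomorphism, so it is small. A sufficiently small open ball $W$ about the point is $H$-invariant, and is disjoint from $\gamma W$ for $\gamma\notin H$. Finitely many such balls cover $\mathcal S(\mathbb R)$. By the Tarski-Seidenberg principle, their extensions to $K$ cover $\mathcal S(K)$ and have the same disjointness property.

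Triangulate $\mathcal Y/\Gamma$ compatibly with the images of the sets $\mathcal Y\cap\Gamma W$. These images are open and are unions of open simplices. Hence the open star of any vertex lies in one of them. Let $S_\alpha\subset\mathcal Y$ be the inverse images of the open stars. Each $S_\alpha$ lies in some $\Gamma W_\alpha$. By (4), no point lies in more than $n$ of the $S_\alpha$.

Put
$$N_\alpha=\{\,y\in\mathcal S\cap\Gamma W_\alpha\mid \operatorname{dist}(y,\mathcal Y)<\operatorname{dist}(y,\mathcal Y\setminus S_\alpha)\,\},$$
where the distance to the empty set is infinite. These sets are invariant, are open in $\mathcal S$, and cover $\mathcal Y$. If $y\in N_\alpha$, then every point of $\mathcal Y$ nearest to $y$ lies in $S_\alpha$. So no point lies in more than $n$ of the $N_\alpha$.

(b) By compactness and Lemma 2.4, there is a continuous definable $\Gamma$-map $\Phi:P\to\bigcup_\alpha N_\alpha$. Let $H_\alpha$ be the stabilizer of $W_\alpha$. The open sets
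$$\Phi^{-1}(N_\alpha\cap\gamma W_\alpha),\qquad \gamma H_\alpha\in\Gamma/H_\alpha,$$
cover $P$, and those with the same $\alpha$ are disjoint. Their nerve $Y$ is a finite $\Gamma$-complex of dimension less than $n$.

The vertices of a simplex of $Y$ have distinct indices $\alpha$. So an element preserving a simplex fixes its vertices, and all isotropy groups of $Y$ are small. The normalized distances to the complements of the open sets give a definable $\Gamma$-map
$$P(K)\longrightarrow|Y|(K).$$

(c) It remains to pass to $\mathbb R$. Triangulate $B$ subanalytically, and consider the bundle of finite polyhedra
$$\pi:E=(P\times|Y|)/\Gamma\longrightarrow B .$$
The map of (b) is a definable section of $\pi$ over $K$. By (O3) there is a continuous map $\sigma:B\to E$ of the real polyhedra with $\pi\sigma$ homotopic to the identity. The homotopy lifting property then gives a continuous section of $\pi$, that is, a $\Gamma$-map $P\to|Y|$. This contradicts the assumption that $(P,V)$ is essential. ∎

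**Corollary 2.6.** *Let $(P,V)$ be essential, and let $v\mapsto X_v$ be a $\Gamma$-equivariant linear map from $V$ to the real analytic vector fields on $P$. If the fields $X_v$ commute, then they have a common zero.*

*Proof.* Take $K=\mathbb R_{an}$, and let $\varphi_v$ be the time-one map of $X_v$. ∎

### 2.4 Stability of Compact Leaves

**Theorem 2.7.** *If $(P,V)$ is essential, then the associated torus fibration is analytically stable.*

*Proof.* Let $\rho_t$ be the holonomy of an analytic deformation, and let $e_1,\dots,e_k$ be the standard basis of $\mathbb Z^k$.

(a) Expand the operator $h\mapsto h\circ\rho_t(e_i)$ in powers of $t$. Its coefficients are differential operators, which extend holomorphically to one complex neighbourhood of $P$. Let $\mathcal O$ be the algebra of real analytic functions on $P$ which extend holomorphically to this neighbourhood.

We obtain $k$ commuting automorphisms of $\mathcal O[[t]]$, each congruent to the identity modulo $t$. Their logarithms are commuting formal vector fields
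$$X_i=\sum_{j\geq1}t^jX_{i,j},$$
with all $X_{i,j}$ holomorphic on the same neighbourhood. Put $X_v=\sum v_iX_i$. For $a\in\mathbb Z^k$ the field $X_a$ is the logarithm of $\rho_t(a)$. So (1) shows that $v\mapsto X_v$ is $\Gamma$-equivariant.

(b) Apply $\exp X_v$ to the coordinate functions of the embedding of $P$. The result is a power series in $t$, whose coefficients are polynomials in $v$ over $\mathcal O$. In finitely many charts of $P$, this series and the fields $X_i$ are of the form (2). They therefore define linear maps $X(x):v\mapsto X_v(x)$, and maps
$$\varphi_v:P(\mathbb K)\longrightarrow P(\mathbb K),\qquad v\in[-1,1]^k,$$
all definable in the o-minimal structure of Theorem 1.2.

Taylor's formula gives $h(\varphi_v(x))=(\exp(X_v)h)(x)$ for $h\in\mathcal O[[t]]$. Consequently $\varphi_{-v}$ is the inverse of $\varphi_v$. The identity $\exp(X_v)X_w=X_w\exp(X_v)$ gives condition (2) of Definition 2.2, and termwise differentiation gives condition (3). By Theorem 2.5 there is $x\in P(\mathbb K)$ with $X(x)=0$.

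(c) Now $(X_ih)(x)=0$ for every $h\in\mathcal O[[t]]$. The same then holds for all positive powers of $X_i$, so $\varphi_{e_i}(x)=x$. But $\varphi_{e_i}$ is given by the Taylor series of $\rho_t(e_i)$. Hence the statement
$$\text{there is } x\in P \text{ with } \rho_t(e_i)(x)=x \text{ for all } i,$$
which belongs to the language of $\mathbb R_{an}$, holds in $\mathbb K$ at the positive infinitesimal $t$.

The set of small real $t$ for which it holds is a finite union of points and intervals. If this set missed an interval $(0,\epsilon)$, the statement would fail in the elementary extension $\mathbb K$ as well. So it holds for all small real $t>0$. The same argument applies to the deformation $(\mathcal F_{-t})$. By Section 1.1, the fibration is analytically stable. ∎

**Example 2.8.** Let $B=S^1$, and let $\Gamma$ be cyclic of odd prime order $p$, acting on $\mathbb Z[e^{2\pi i/p}]$. Let $P$ be the connected $p$-fold cover. Only the trivial subgroup preserves a real line, and the connected space $P$ has no $\Gamma$-map to a free discrete $\Gamma$-set. Thus the pair is essential. In this case Theorem 2.7 is an instance of Plante's theorem [21].

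## Chapter 3. Invariants of the Monodromy

If $n\geq2$, every abelian subgroup of $\Gamma$ is small, so Example 2.8 has no direct analogue. In this Chapter we construct groups in which the small subgroups are nearly abelian, and in which the nearly abelian subgroups overlap very little. We then find a cohomology class which they cannot carry.

### 3.1 Division Algebras of Prime Degree

Fix $n\geq3$. Choose a prime $d$ with
$$d\leq n\leq (d^2-1)/2. \tag{7}$$
For $n=3,4$ take $d=3$. For $n\geq5$ take the largest prime not exceeding $n$. Then $d\geq5$, and Bertrand's postulate gives $n<2d\leq(d^2-1)/2$.

Choose a prime $p>n$. Let $D$ be a central division algebra of degree $d$ over $\mathbb Q_p$, with maximal order $O_D$. Let $\mathfrak g\subset D$ be the Lie algebra of elements of reduced trace zero, and put
$$L=p\,(O_D\cap\mathfrak g),\qquad G=\exp L\subset D^\times .$$
This is a uniform group of dimension $N=d^2-1$. We use the notation $G_i$, $A$ and $\ell$ of Section 1.3.

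Let $g\in G$ be different from $1$. Then $\log g$ is not central in $D$. Since $d$ is prime, it generates a maximal subfield $F_g$, which is its centralizer in $D$. Put
$$\Lambda(g)=F_g\cap L .$$
This is a direct summand of $L$ of rank $d-1$. It depends continuously on $g$, being the kernel of $\operatorname{ad}\log g$, which has constant rank. Two commuting elements $g,h\neq1$ have $\Lambda(g)=\Lambda(h)$.

**Lemma 3.1.** *If $h\in G$ and $\operatorname{Ad}(h)$ preserves $\Lambda(g)$, then $\log h\in\Lambda(g)$.*

*Proof.* Conjugation by $h$ is an automorphism of $F_g$. Its order divides $d$. It is also a power of $p$, because $G$ is a pro-$p$ group. So the automorphism is trivial, and $h\in F_g$. ∎

**Lemma 3.2.** *If a closed subgroup $H\subset G$ is not abelian, then the closure of its commutator subgroup is open in $G$.*

*Proof.* The Lie algebra $\mathfrak h$ of $H$ contains $\log H$, so it is not abelian. Since $d$ is prime, the proper subalgebras of $D$ are commutative. Hence $\mathfrak h$ generates $D$ as an associative algebra. Over an algebraic closure, $\mathfrak h$ is therefore an irreducible subalgebra of $\mathfrak{sl}_d$. It follows that $\mathfrak h$ is semisimple, and is the Lie algebra of a semisimple $\mathbb Q_p$-subgroup of $SL_1(D)$.

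A maximal $\mathbb Q_p$-torus of this subgroup lies in the norm-one torus of a maximal subfield of $D$. The rational cocharacters of the latter form the space of vectors in $\mathbb Q^d$ with sum zero. The Galois group permutes the $d$ coordinates transitively, so its image contains a $d$-cycle. It therefore acts irreducibly on this space. Hence $\mathfrak h$ has rank $d-1$.

A semisimple subalgebra of $\mathfrak{sl}_d$ of full rank is all of $\mathfrak{sl}_d$. Thus $\mathfrak h=\mathfrak g$. The closed commutator subgroup of $H$ is non-trivial and torsion-free, so its Lie algebra is a non-zero ideal of the simple algebra $\mathfrak g$. This proves that it is open. ∎

For $g\in G\setminus G_1$ and $c\geq1$ put
$$\tau_c(g)=\Lambda(g)+p^cL .$$
The function $\tau_c$ is locally constant on the compact set $G\setminus G_1$.

**Proposition 3.3.** *There are integers $c\geq1$ and $b\geq a\geq1$ such that:*

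1. *if $g\in G\setminus G_1$, $h\in G$, and $\operatorname{Ad}(h)$ preserves $\tau_c(g)$, then $\ell(h)$ lies in the $(d-1)$-dimensional subspace $\tau_1(g)/pL$ of $A$;*
2. *if $g,h\in G\setminus G_1$ and $[g,h]\in G_a$, then $\tau_c(g)=\tau_c(h)$;*
3. *if $g,h\in G$ and $[g,h]\notin G_a$, then the closure of the commutator subgroup of $\langle g,h\rangle$ contains $G_b$.*

*Proof.* (1) Suppose that $(g_c,h_c)$ is a counterexample for every $c$, and let $(g,h)$ be a limit point of this sequence. Then $\operatorname{Ad}(h)$ preserves every $\tau_c(g)$, and hence preserves $\Lambda(g)$. By Lemma 3.1, $\ell(h)\in\tau_1(g)/pL$. Since $\ell$ and $\tau_1$ are locally constant, the same holds for some $(g_c,h_c)$. This is a contradiction.

(2) The pairs in $G\setminus G_1$ with $\tau_c(g)\neq\tau_c(h)$ form a compact set, and none of them commute. So their commutators avoid some $G_a$.

(3) The pairs with $[g,h]\notin G_a$ form a compact set. For such a pair, the closed commutator subgroup $C$ contains some $G_i$, by Lemma 3.2. Let $(g',h')$ be congruent to $(g,h)$ modulo $G_{i+1}$, with closed commutator subgroup $C'$. Then $C'G_{i+1}=CG_{i+1}$, so
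$$(C'\cap G_i)\,G_{i+1}=G_i .$$
As $G_{i+1}$ is the Frattini subgroup of $G_i$, we get $C'\supset G_i$. Thus one value of $i$ serves on a neighbourhood of $(g,h)$, and compactness gives $b$. ∎

*Remark.* Part (2), applied to $h\in gG_a$, shows that $\tau_c(g)$ depends only on the coset $gG_a$.

### 3.2 The Obstruction Class

We now define the monodromy. Put
$$\Gamma=G/G_{b+1},\qquad \mathbb Z^k=\ker\big(\mathbb Z[\Gamma]\to\mathbb Z[G/G_b]\big),\qquad V=\mathbb Z^k\otimes\mathbb R .$$
The subgroup $G_b/G_{b+1}$ fixes no non-zero vector of $V\otimes\mathbb C$. The homomorphism $\ell$ descends to $\Gamma$, and we denote its kernel by $\Gamma_1$. The function $\tau_c$ descends to $\Gamma\setminus\Gamma_1$.

**Lemma 3.4.** *If $H\subset\Gamma$ is small, then $\tau_c$ is constant on $H\setminus\Gamma_1$.*

*Proof.* The representation of $H$ on $V\otimes\mathbb C$ has an irreducible constituent of dimension at most $n$. Since $H$ is a $p$-group and $n<p$, this constituent is a line. The commutator subgroup of $H$ fixes the line pointwise, so it does not contain $G_b/G_{b+1}$. By Proposition 3.3 (3), any two elements of $H$ commute modulo $G_a$. Now apply Proposition 3.3 (2). ∎

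Let $\Lambda^nA^*\subset H^n(A;\mathbb F_p)$ be the span of the products of $n$ classes of degree one. A class $\omega\in\Lambda^nA^*$ pulls back along $\ell$ to the cohomology of $\Gamma$. It therefore gives a class in the Borel equivariant cohomology of every $\Gamma$-space. For a principal bundle $P\to B$ we write this class as
$$\omega(P)\in H^n_\Gamma(P;\mathbb F_p)=H^n(B;\mathbb F_p).$$

**Theorem 3.5.** *If $\omega(P)\neq0$ for some $\omega\in\Lambda^nA^*$, then $(P,V)$ is essential.*

*Proof.* Let $Y$ be a finite $\Gamma$-complex of dimension less than $n$ with small isotropy groups. It suffices to show that $\omega$ vanishes in $H^n_\Gamma(Y;\mathbb F_p)$. After a subdivision, $Y$ is a $\Gamma$-CW complex. We omit the coefficients $\mathbb F_p$.

Let $Y^s$ be the union of the fixed sets of the elements of $\Gamma\setminus\Gamma_1$. It is an invariant subcomplex. For $y\in Y^s$ put $\tau(y)=\tau_c(g)$, where $g\notin\Gamma_1$ is any element fixing $y$. This is well defined by Lemma 3.4. It is constant on each of the finitely many closed fixed sets, and hence is locally constant.

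Let $\mathcal T$ be the finite set of values of $\tau_c$. The group $\Gamma$ acts on $\mathcal T$ by
$$h\cdot\tau_c(g)=\tau_c(hgh^{-1})=\operatorname{Ad}(h)\tau_c(g),$$
and $\tau:Y^s\to\mathcal T$ is equivariant.

Now divide by $\Gamma_1$. We obtain an $A$-CW complex $Z=Y/\Gamma_1$ of dimension less than $n$, a subcomplex $Z^s=Y^s/\Gamma_1$, and an $A$-map
$$Z^s\longrightarrow\mathcal T/\Gamma_1 .$$
The isotropy groups of $\mathcal T/\Gamma_1$ are the images under $\ell$ of those of $\mathcal T$. By Proposition 3.3 (1), they have rank at most $d-1$, which is less than $n$. Since $p$ is odd, a product of $n$ classes of degree one vanishes on such a group. Hence $\omega$ vanishes in $H^n_A(\mathcal T/\Gamma_1)$, and therefore in $H^n_A(Z^s)$.

The group $A$ acts freely on $Z\setminus Z^s$. Consequently
$$H^n_A(Z,Z^s)=H^n(Z/A,\,Z^s/A)=0 ,$$
for reasons of dimension. The exact sequence of the pair shows that $\omega$ vanishes in $H^n_A(Z)$. Pulling back to $H^n_\Gamma(Y)$ completes the proof. ∎

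**Proposition 3.6.** *There are a closed connected parallelizable $n$-manifold $B$, a principal $\Gamma$-bundle $P\to B$ and a class $\omega\in\Lambda^nA^*$ with $\omega(P)\neq0$.*

*Proof.* (a) Consider the exact sequence
$$0\to H_n(G;\mathbb Z_p)/p\to H_n(G;\mathbb F_p)\to H_{n-1}(G;\mathbb Z_p)[p]\to0 .$$
By Theorem 1.3 the middle term has dimension $\binom Nn$. Since $H_{n-1}(G;\mathbb Z_p)$ is finitely generated, the last term has dimension at most
$$\dim H_{n-1}(G;\mathbb Z_p)/p\leq\binom N{n-1}.$$
By (7) we have $n\leq N/2$, so $\binom N{n-1}<\binom Nn$. Hence some class $z\in H_n(G;\mathbb Z_p)$ has non-zero reduction modulo $p$.

By Theorem 1.3, $z$ pairs non-trivially with some $\omega\in\Lambda^nA^*$. The same is then true of its image in $H_n(\Gamma;\mathbb Z_p)=H_n(\Gamma;\mathbb Z)$.

(b) The stable homotopy groups of spheres are finite and without $p$-torsion in the degrees $0<i<2p-3$. The reduced homology of $B\Gamma$ is $p$-primary, and $n<p$. The Atiyah-Hirzebruch spectral sequence therefore shows that $\pi^s_n(B\Gamma)\to H_n(\Gamma;\mathbb Z)$ is onto. So the image of $z$ is represented by a map $B\to B\Gamma$ from a closed stably framed $n$-manifold. The induced bundle $P$ has $\omega(P)\neq0$.

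(c) By taking connected sums we may assume that $B$ is connected. Further connected sums with $S^1\times S^{n-1}$ and $S^2\times S^{n-2}$, mapped trivially to $B\Gamma$, do not change the homology class.

If $n$ is even, these sums change the Euler characteristic by $-2$ and $+2$. The Euler characteristic of a stably parallelizable closed manifold is even, so we can make it zero. If $n$ is odd, the first sum changes the mod $2$ Kervaire semicharacteristic, so we can make that zero. In either case the resulting stably parallelizable manifold is parallelizable [5, 13]. ∎

### 3.3 Stable Fibrations over Parallelizable Manifolds

**Theorem 3.7.** *For every $n\geq3$ there is a torus fibration $M\to B$ with finite monodromy, over a closed connected parallelizable real analytic $n$-manifold, such that:*

1. *the fibration is analytically stable;*
2. *its pull-back along any map $B'\to B$ of degree one, from a closed connected oriented real analytic $n$-manifold, is analytically stable;*
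3. *its pull-back to a finite cover of $B$ has an analytic deformation $(\mathcal F_t)$ with no compact leaf for any $t\neq0$.*

*Proof.* Take $B$ and $P$ from Proposition 3.6, give $B$ a real analytic structure, and let $\Gamma$ act on $\mathbb Z^k$ as in Section 3.2. The class $\omega(P)$ is non-zero, and remains so after pull-back along a map of degree one. Thus (1) and (2) follow from Theorem 3.5 and Theorem 2.7.

For (3), pull the fibration back to $P$, where it becomes $P\times T^k$. Since $P$ is parallelizable, it has a nowhere vanishing analytic vector field $W$. Let $\mathcal F_t$ be spanned by the commuting fields
$$\partial_{\theta_1}+tW,\quad \partial_{\theta_2}+\sqrt2\,tW,\quad\partial_{\theta_3},\ \dots,\ \partial_{\theta_k}.$$
Its holonomy group consists of the maps of the flow of $W$ at the times in $t(\mathbb Z+\sqrt2\,\mathbb Z)$. For $t\neq0$ these times are dense in $\mathbb R$. Hence every holonomy orbit is infinite, and no leaf is compact. ∎

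**Corollary 3.8.** *Every closed hyperbolic $3$-manifold has a finite cover which is the base of an analytically stable torus fibration.*

*Proof.* By a theorem of Liu and Sun [18], a closed oriented hyperbolic $3$-manifold has a finite cover admitting a map of degree one to any given closed connected oriented $3$-manifold. Pass to the orientation cover if necessary, and apply Theorem 3.7 (2) with $n=3$. ∎

**Example 3.9.** The bound $n\geq3$ in Theorem 3.7 cannot be lowered to $n=2$ for the fibrations of Section 1.1. A closed connected parallelizable surface is a torus $\mathbb R^2/\mathbb Z^2$. Its monodromy has a complex eigenvector $e$, whose character has finite cyclic image. After a change of basis, the character is trivial on the first generator of $\mathbb Z^2$ and equals $e^{i\alpha}$ on the second. If the character is non-real, put $u(y)=\operatorname{Re}(e^{i\alpha y}e)$. The fields
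$$X_v=\langle u(y),v\rangle\,\partial_x$$
are then equivariant, commute, and have no common zero.

If the character is real, take $e$ real and $X_v=\langle e,v\rangle W$. Here $W=\partial_x$ for the trivial character, and $W=\cos(\pi y)\,\partial_x+\sin(\pi y)\,\partial_y$ otherwise. In each case the fields $\partial_v+tX_v$ span a deformation whose holonomy has no fixed point for small $t\neq0$.
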